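\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\sY}{\mathcal{Y}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\TB}{\mathcal{TB}}
\newcommand{\TTB}{\mathcal{T}'\mathcal{B}}
\newcommand{\Te}{\mathfrak{T}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\e}{\epsilon}
\newcommand{\wt}{{\textstyle\bigwedge}^2}
\newcommand{\db}{\bar\partial}
\newcommand{\Proof}{\noindent{\it Proof. }}
\newcommand{\QED}{\hspace*{\fill}$Q.E.D.$\medskip}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[teo]{Definition}
\newtheorem{oss}[teo]{Remark}

\begin{document}

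\title[Torus bundles and components of Teichm\"uller space]{Connected components of Teichm\"uller space formed by torus bundles over tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study when the complete Appell Humbert family of principal torus bundles over tori, with base dimension $m$ and fibre dimension $d$, is a connected component of the Teichm\"uller space. Catanese and Frediani proved this for $m=2$, $d=1$, under two conditions on the extension class. We find all the pairs $(m,d)$ for which their first condition suffices. For a general extension class we obtain a connected component whenever $d\le 2$ or $d\ge m(m-1)/2$. For $d=1$ and arbitrary $m$ we give a necessary and sufficient condition, and we count the components in every case.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact differentiable manifold, and let $\sC(M)$ be the space of its complex structures, of either orientation, with the $C^\infty$ topology. Identifying isotopic structures one obtains the Teichm\"uller space $\Te(M)=\sC(M)/\mathrm{Diff}^0(M)$. Kuranishi's theory describes this space near a point, but no general method finds its connected components. For a given family to be a component, it has to be open, closed and connected.

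The model case is that of the complex tori with a fixed orientation (cf.\ \cite{cat04}). Next come the principal holomorphic torus bundles over a torus. Let $m$ and $d$ be the dimensions of the base and of the fibre, let $\Ga$ and $\La$ be their fundamental groups, and set $W=\Ga\otimes\R$, $Z=\La\otimes\R$. The underlying manifold $M$ is determined by an alternating form $A:\Ga\times\Ga\to\La$.

The complex structures $W_\C=V\oplus\bar V$ and $Z_\C=U\oplus\bar U$ of base and fibre are subject to the {\bf Riemann bilinear relation} $A(\bar V,\bar V)\subset\bar U$. The solutions form the Appell Humbert space $\TB_A$, and the corresponding bundles form the {\bf complete Appell Humbert family}. Given a pair $o$ of orientations of $W$ and $Z$, let $\TB^o_A$ be the part of $\TB_A$ inducing $o$, and let $\FF^o_A\subset\Te(M)$ be the corresponding family. Catanese and Frediani proved the following.

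\medskip
\noindent{\bf Theorem 4.13 of \cite{cf06}.} {\em Let $m=2$, $d=1$. Then $\FF^o_A$ is a connected component of $\Te(M)$ provided that

1) $A$ is nondegenerate and its image spans $Z$;

2) some nonzero real member of the pencil defined by $A$ is degenerate.}
\medskip

Later work has dealt mostly with openness and closedness. Small deformations of invariant complex structures on nilmanifolds are invariant (\cite{ro09a}, \cite{hst26}). Rollenske \cite{ro09b} showed that our bundles are preserved by deformation in the large if every invariant complex structure preserves $Z$. He verified this when $d=1$, the image of $A$ spans $Z$, and the kernel of $A$ is zero or of odd dimension. Thus condition 2) is known to be unnecessary for openness. Wehler has proved Torelli theorems for several classes of such bundles \cite{we26a}, and has described the Teichm\"uller spaces of invariant structures in complex dimension three \cite{we26b}. For the Iwasawa manifold and for Kodaira manifolds see also \cite{ks04} and \cite{gmpp04}.

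Connectedness is asserted, whenever $d=1$, in Lemma 3.2 of \cite{cf06}. That statement needs a correction (Remark \ref{correction}), and we shall not use it.

Our first result says that Rollenske's condition is also necessary, and puts it in a form which can be checked. Call $A$ {\bf stable} if there are no subspaces $L\subset W_\C$ and $N\subset Z_\C$ with
\begin{equation}\label{destab}
\begin{gathered}
\dim L=m+1,\qquad \dim N=d-1,\\
L+\bar L=W_\C,\qquad N\cap\bar N=0,\qquad A(L,L)\subset N .
\end{gathered}
\end{equation}

\medskip
\noindent{\bf Theorem \ref{criterion}.} {\em The family $\FF^o_A$ is always closed, and it is open if and only if $A$ is stable. In this case it is a finite union of connected components of $\Te(M)$, one for each connected component of $\TB^o_A$.}
\medskip

To state the main result we need two pieces of terminology. A property holds for {\bf general} $A$ if it holds outside a proper real algebraic subset of $\mathrm{Hom}(\wt W,Z)$. If $d=1$, then $A$ is a pencil of real alternating forms. We then let $r\in\{0,1,2\}$ be the dimension of the span of its image, and $n_j$ the number of blocks of size $2j+1$ in its Kronecker normal form, so that $n_0=\dim\ker A$.

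\medskip
\noindent{\bf Main Theorem \ref{main}.} {\em Let $m\ge2$, $d\ge1$ and $c=m(m-1)/2$.

i) Assume $2d\le m(2m-1)$, so that forms satisfying 1) exist. Then $\FF^o_A$ is a connected component of $\Te(M)$ for every $A$ satisfying 1) if and only if
$$d=1,\qquad\text{or}\qquad m=2,\qquad\text{or}\qquad 2d=m(2m-1).$$

ii) A general $A$ is stable. For general $A$, the family $\FF^o_A$ is a connected component if $d\le2$ or $d\ge c$, and it is empty if $m^2+d^2<cd$.

iii) Let $d=1$. Then $\FF^o_A$ is a connected component exactly in the following cases: $r=2$ and $n_0=0$; $r=2$ and some $n_j$ is odd; $r=1$, $m=2$ and $A\wedge A$ is negative for the orientation of $W$.}
\medskip

For elliptic bundles we also determine, for every $A$, the number of components of $\Te(M)$ which meet the family (Theorem \ref{count}). When $r=2$ this number is $2$, $4$ or $6$, whatever the dimension. Nothing similar holds for $d=2$: there are stable forms satisfying 1) for which $\FF^o_A$ consists of arbitrarily many components (Proposition \ref{many}).

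Part ii) covers every $d$ if $m\le3$, and every $d$ other than $c-1$ and $c-2$ if $m\ge7$. It leaves out these two values for $m\ge4$, and eight further pairs with $4\le m\le6$. Some exceptions are unavoidable, since connectedness fails on an open set of forms for $(m,d)=(6,12)$ (Remark \ref{sporadic}). For the other pairs left out we prove only that the family is a finite union of components.

\section{Torus bundles and invariant complex structures: generalities}

We identify a complex structure on $W$ with its space of $(0,1)$ vectors. This is an $m$-dimensional subspace of $W_\C$ containing no nonzero real vector. The complex structures inducing an orientation $\e$ form a connected manifold $\sT^\e(W)$. The annihilator of a subspace $L$ is denoted by $L^0$. Codimensions of subsets of manifolds are real, unless otherwise stated.

Let $\g=W\oplus Z$, with bracket $[w+z,w'+z']=A(w,w')$, and let $G$ be $\g$ with the product $x\cdot y=x+y+\frac12[x,y]$. The central extension $\Pi$ of $\Ga$ by $\La$ defined by $A$ is a lattice in $G$. We have $M=\Pi\backslash G$, with projection $p:M\to W/\Ga$. We use left invariant structures, where \cite{cf06} uses right invariant ones. Elements of $\g^\vee_\C$ are viewed as $1$-forms on $M$. Those in $W^\vee_\C$ are closed and inject into $H^1(M,\C)$.

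An invariant complex structure is a subalgebra $\h\subset\g_\C$ such that $\g_\C=\h\oplus\bar\h$. Let $\sC(\g)$ be the space of these. Denote by $L(\h)$ the image of $\h$ in $W_\C$, and set $N(\h)=\h\cap Z_\C$. Then
$$L+\bar L=W_\C,\qquad N\cap\bar N=0,\qquad \dim L+\dim N=m+d,$$
and the condition of being a subalgebra reads $A(L,L)\subset N$.

Hence $\dim L(\h)\ge m$, with equality if and only if $Z$ is a complex subspace. In that case $L=\bar V$ and $N=\bar U$ with $(V,U)\in\TB_A$, and $\h$ is the sum of $\bar U$ and of the graph of an arbitrary linear map $\phi:\bar V\to U$. These triples $(V,U,\phi)$ form the complete Appell Humbert space $\TTB_A$, a vector bundle over $\TB_A$ (cf.\ Section 3 of \cite{cf06}). The family $\FF^o_A$ is the image in $\Te(M)$ of the part lying over $\TB^o_A$.

\begin{df}
A pair $(L,N)$ satisfying (\ref{destab}) is called {\bf destabilizing}.
\end{df}

\begin{oss}\label{conseq}
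Let $(L,N)$ be destabilizing. Then $L\cap W$ is a real plane, and $A$ vanishes on it because $N$ contains no nonzero real vector. Moreover, for each $\theta\in N^0$ the form $\theta\circ A$ is degenerate, because it has an isotropic subspace of dimension $m+1$.
\end{oss}

\begin{lem}\label{linear}
Fix an orientation $\e$ of $W$.

(i) If $Q+\bar Q=W_\C$ and $\dim Q>m$, the $L\in\sT^\e(W)$ contained in $Q$ form a nonempty connected set. The same holds for those containing a subspace $Q'$ with $Q'\cap\bar Q'=0$ and $\dim Q'<m$.

(ii) Let $L_0\subset L_1$ have dimensions $m-1$ and $m+1$, and assume $W_\C=L_1\oplus\bar L_0$. Then the $L\in\sT^\e(W)$ lying between $L_0$ and $L_1$ form an open disc in $\PP(L_1/L_0)$.
\end{lem}

\Proof (i) Let $\dim Q=m+k$. The real space $P=Q\cap W$ has dimension $2k$. The complex structures contained in $Q$ are the kernels of the linear maps $Q\to\C^k$ which restrict to a real isomorphism on $P$. Since $P_\C\subset Q$, these maps form the product of $\mathrm{Iso}_\R(P,\C^k)$ with a vector space, so there are at most two components. Both orientations occur: add any complex structure on $P$ to a complement of $P_\C$ in $Q$. The second assertion is the dual one.

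(ii) The space $L_1/L_0$ maps isomorphically onto $W_\C/(L_0\oplus\bar L_0)$, which is the complexification of a real plane. \QED

We shall often use two elementary facts. Removing a semialgebraic set of codimension $\ge2$ does not disconnect a manifold. An open continuous surjection with connected fibres and connected target has a connected source.

\section{Appell Humbert spaces and their connected components}

We begin with a single complex valued alternating form $B$ on $W_\C$, with kernel $K$. Let $F(B)$ be the space of complex structures which are isotropic for $B$, and set $F^\e(B)=F(B)\cap\sT^\e(W)$. The idea of choosing the last basis vector in a disc comes from the proof of Lemma 3.2 of \cite{cf06}. The main point below is to bound the locus where this disc degenerates.

\begin{prop}\label{oneform}
(a) If $K=0$ and $B$ is not a multiple of a real form, then $F^\e(B)$ is nonempty and connected.

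(b) The same holds if $K\ne\bar K$.

(c) Let $K=\bar K$, and let $B'$ be the form induced on $W_\C/K$. Then $K\cap W$ is a complex subspace for each $L\in F(B)$, and $F(B)$ is a bundle of affine spaces over the product of $F(B')$ with the space of complex structures on $K\cap W$.

(d) If $K=0$ and $B$ is real, then $F(B)$ has $m+1$ components. They are labelled by the {\bf index} $q$, the number of negative eigenvalues of the Hermitian form $B(\cdot,J\cdot)$. The orientation is that of $(-1)^qB^m$.

In particular $F(B)$ is never empty.
\end{prop}

\Proof (a) Here $m\ge2$. Let $\mathcal I$ be the connected manifold of isotropic subspaces $L_0$ of dimension $m-1$. Call $L_0$ regular if $B:L_0\times\bar L_0\to\C$ is nondegenerate, that is, if $W_\C=L_0^\perp\oplus\bar L_0$. We claim that the irregular subspaces have codimension $\ge2$.

The pairs $([x],L_0)$ with $x\in L_0$ form a manifold of dimension $\dim\mathcal I+2(m-2)$, which is a fibre bundle over $\PP(W_\C)$. Set $\lambda_x=B(x,\cdot)$. The subspace $L_0$ is irregular if and only if the conjugate linear form $\bar\lambda_x$ vanishes on $L_0$ for some $[x]\in\PP(L_0)$. It suffices to show that this condition on pairs has codimension $\ge2m-2$.

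The points $[x]$ for which $\lambda_x$ and $\bar\lambda_x$ are proportional form a real projective space, of codimension $2m-1$. At any other point we need first that $B(x,\bar x)=0$. For $x=a+ib$ this means $\mathrm{Re}\,B(a,b)=\mathrm{Im}\,B(a,b)=0$. These two quadratic forms in $(a,b)$ are not proportional, and they are irreducible, having rank $\ge4$. So the condition has codimension $\ge2$. When it holds, $\bar\lambda_x$ induces a nonzero linear form on the symplectic space $x^\perp/\C x$, and this form must vanish on $L_0/\C x$. As the symplectic group is transitive on nonzero linear forms, this further condition has complex codimension $m-2$. The claim follows.

By Lemma \ref{linear} (ii), the flags $L_0\subset L$ with $L_0$ regular and $L\in F^\e(B)$ form a disc bundle over a connected base. They are dense in the open subset of the isotropic flag manifold where $L\in F^\e(B)$. This proves (a).

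(b) Let $B$ have rank $2s$, so that $0<s<m$. The maximal isotropic subspaces $Q$ have dimension $2m-s>m$. Their annihilators $Q^0$ are the Lagrangian subspaces of the symplectic space $K^0$, and $Q+\bar Q=W_\C$ means that $Q^0$ contains no nonzero real covector.

Since $K\neq\bar K$, the real covectors in $K^0$ form a projective space of dimension $\le2s-2$. Containing a given one is a condition of codimension $2s$. Hence the $Q$ with $Q+\bar Q=W_\C$ form a nonempty connected manifold. Every $L\in F^\e(B)$ lies in such a $Q$, and by Lemma \ref{linear} (i) the space of pairs $(Q,L)$ is nonempty and connected.

(c) The image of $L$ in $W_\C/K$ is isotropic, and spans this space together with its conjugate. It therefore has exactly half the dimension, and the assertions follow.

(d) The structures of index $q$ form the space $Sp(2m,\R)/U(m-q,q)$. \QED

Let now $d=1$. Write $A=(A_1,A_2)$, with $A_1$ of maximal rank in the pencil, and let $R\subset W$ be the kernel of $A$. We recall the {\bf Kronecker normal form} of a real alternating pencil (cf.\ \cite{th91}). The space $W$ is a direct sum of blocks, orthogonal for both forms, of two kinds.
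\begin{itemize}
\item {\em Odd blocks.} There is one isomorphism class in each dimension $2j+1$. Every nontrivial complex combination of $A_1,A_2$ has corank one, and the kernel of $A_1+tA_2$ is generated over $\R[t]$ by a vector of degree $j$.
\item {\em Even blocks} $X\oplus X^\vee$. Here $A_1=\xi'(x)-\xi(x')$ and $A_2=\xi'(Tx)-\xi(Tx')$, where $T$ is an indecomposable endomorphism of $X$. Every form $A_1+\tau A_2$, $\tau\in\C$, has corank at most two.
\end{itemize}

\begin{lem}\label{stable1}
Let $d=1$. There is a complex structure on $W$ preserving $A$ if and only if all the $n_j$ are even. The form $A$ is unstable if and only if, in addition, $n_0>0$.
\end{lem}

\Proof A complex structure preserving $A$ acts on the real polynomial vectors of degree $<k$ in the kernel of $A_1+tA_2$. So $\sum_jn_j\max(k-j,0)$ is even for all $k$, and each $n_j$ is even.

Conversely, on two copies of an odd block take $J(x,y)=(-y,x)$. On an even block choose a symmetric isomorphism $g:X\to X^\vee$ for which $T$ is self-adjoint (it exists by a classical theorem of Frobenius), and take $J(x,\xi)=(-g^{-1}\xi,gx)$.

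A destabilizing pair has $N=0$ and $A(L,L)=0$. Then $0\ne L\cap\bar L\subset R_\C$, and any complex structure $\bar V\subset L$ preserves $A$. Conversely, if $\bar V$ preserves $A$ and $0\ne w\in R$, then $(\bar V\oplus\C w,0)$ is destabilizing. \QED

\begin{df}
Let $d=1$ and $r=2$. We call $A$ {\bf totally real} if the kernel of $A_1+\tau A_2$ equals $R_\C$ for every $\tau\notin\R$. Equivalently, $n_j=0$ for $j>0$ and the endomorphisms $T$ have only real eigenvalues.
\end{df}

\begin{prop}\label{d1}
Let $d=1$ and $r=2$. Then $\TB^o_A$ is nonempty and connected, unless $A$ is totally real and $R\neq0$. In that case $A$ is unstable, $R$ is a complex subspace for every $(V,U)$, and $\TB^o_A$ has two components, distinguished by the orientation of $W/R$.
\end{prop}

\Proof The structures $U$ with the given orientation are parametrized by a half plane $\mathbb H$, and the fibre of $\TB^o_A$ over $\tau\in\mathbb H$ is $F^\e(B_\tau)$, where $B_\tau=A_1+\tau A_2$. This form is not a multiple of a real one, and its kernel satisfies $K_\tau\cap\bar K_\tau=R_\C$.

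Let $\mathbb H'\subset\mathbb H$ be the complement of the finite set where the rank of $B_\tau$ drops. Locally on $\mathbb H'$, the forms $B_\tau$ are transforms of one another by a continuous family of linear automorphisms. So the projection is open over $\mathbb H'$, and we can apply Proposition \ref{oneform} to its fibres. If $R=0$, or if $K_\tau\ne R_\C$ on $\mathbb H'$, the part of $\TB^o_A$ over $\mathbb H'$ is nonempty and connected. Otherwise, by (c) and (a), it has two components, distinguished by the orientation of $W/R$.

In this second case all odd blocks have size one, so $n_0$ is even and $A$ is unstable. Moreover $A$ is then totally real exactly when $\mathbb H'=\mathbb H$.

The fibre over a point $\tau_0\notin\mathbb H'$ is connected by (b). It remains to show that it meets the closure of each component lying over $\mathbb H'$. Grouping the odd blocks in pairs, write $W=\bigoplus W_i$, where each $W_i$ has even dimension and each $B_\tau|_{W_i}$ has corank $\le2$.

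Let $\dim W_i=2k$. For each $\tau$, the $k$-dimensional isotropic subspaces of $(W_i)_\C$ depend on at most $k(k+1)/2$ complex parameters. (In corank two they are hyperplanes in the maximal isotropic subspaces, which depend on $k(k-1)/2$ parameters.) On the other hand, the pairs $(\tau,L_i)$ with $L_i$ isotropic are defined by $k(k-1)/2$ equations in $k^2+1$ variables. So $\tau$ is nonconstant on each branch of this analytic set, and is therefore an open map.

It follows that any sum $\bigoplus L_i$, with $L_i\in F(B_{\tau_0}|_{W_i})$, is a limit of similar sums over $\mathbb H'$. On some summand the rank drops at $\tau_0$, and there, by (b), the orientation of $L_i$ can be chosen at will. In the second case the orientation of $R$ can also be chosen at will. Hence every component is reached. \QED

We now turn to arbitrary $d$, and assume $m\ge2$. Let $\fA=\mathrm{Hom}(\wt W,Z)$ and $c=m(m-1)/2$. We shall use the following consequence of the semialgebraic Sard and triviality theorems (\cite{bcr98}, Chapter 9).

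\smallskip
\noindent$(*)$ {\em Let $\sY\to\fA$ be a smooth semialgebraic map from a manifold of pure dimension, and let $\sY'\subset\sY$ be semialgebraic of codimension $\ge k$. For general $A$ the fibre $\sY_A$ is either empty or a manifold of pure dimension $\dim\sY-\dim\fA$, in which $\sY'_A$ has codimension $\ge k$.}
\smallskip

It applies in particular to the space $\TB$ of all triples $(A,V,U)$ satisfying the Riemann relation. This is a real vector bundle over the space of pairs $(V,U)$, with fibres of codimension $2cd$ in $\fA$.

\begin{prop}\label{genstable}
A general $A$ is stable. If $m^2+d^2<cd$, then $\TB_A$ is empty for general $A$.
\end{prop}

\Proof The second assertion follows from $(*)$, because $\dim\TB-\dim\fA=2(m^2+d^2-cd)$.

Real planes in $W$ depend on $4m-4$ parameters, and vanishing on a plane imposes $2d$ conditions on $A$. So for $d>2m-2$ stability follows from Remark \ref{conseq}.

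Let $d\le2m-2$. The pairs $(L,N)$ depend on $2m^2+2d^2-4$ real parameters. For a given pair to be destabilizing, $A$ must vanish on the line $\wt L\cap\wt\bar L$, which is defined over $\R$, and must map a complement of this line in $\wt L$ into $N$. These are
$$2d+2(d+1)\Big(\frac{m(m+1)}2-1\Big)=(d+1)m(m+1)-2$$
independent real conditions. It thus suffices to check that
$$2m^2<(d+1)(m^2+m+2-2d).$$
The right hand side is concave in $d$. For $d=1$ it equals $2m^2+2m$, and for $d=2m-2$ it equals $(2m-1)(m^2-3m+6)\ge2m(2m-1)$. \QED

\begin{prop}\label{d2}
If $d=2$, then $\TB^o_A$ is nonempty and connected for general $A$.
\end{prop}

\Proof The Riemann relation says that $\bar V$ is isotropic for the complex pencil $\{\theta\circ A\mid\theta\in\bar U^0\}$. For fixed $U$ and varying $A$, this pencil is given by an arbitrary pair of complex alternating forms. Call $(A,U)$ simple if the Pfaffian of the pencil has $m$ distinct zeros.

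For fixed $U$, the non simple pairs form a complex hypersurface. For fixed $(V,U)$, the Riemann relation has simple solutions, for instance suitable diagonal pencils of type $(1,1)$. By $(*)$, for general $A$ the simple $U$ of a given orientation form a nonempty connected open set, and the points lying over it are dense in $\TB^o_A$.

For a simple pair we have $W_\C=K_1\oplus\dots\oplus K_m$, where the planes $K_i$ are the kernels of the degenerate members. They are the eigenspaces of $B_1^{-1}B_2$, where $B_1,B_2$ span the pencil and $B_1$ is nondegenerate. A common isotropic subspace of dimension $m$ is invariant under $B_1^{-1}B_2$. So these subspaces are exactly the sums $\ell_1\oplus\dots\oplus\ell_m$ of lines $\ell_i\subset K_i$. They form a bundle $\sY$, with fibre $(\PP^1)^m$, over the manifold of simple pairs.

Let $\sY'\subset\sY$ be the set where, for some $j$,
$$K_j+\sum_{i\ne j}(\ell_i+\bar\ell_i)\ne W_\C .$$
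We claim that it has codimension $\ge2$. For fixed $U$ the group $GL(W_\C)$ acts on $\sY$, and it is enough to check the claim along the orbits. So we consider, on the space of bases $(x_1,y_1,\dots,x_m,y_m)$ of $W_\C$, the equation
$$\det(x_1,\bar x_1,\dots,x_{m-1},\bar x_{m-1},x_m,y_m)=0 .$$
The first $2m-2$ vectors are dependent in codimension $3$. Elsewhere this is a nontrivial holomorphic equation in $x_m,y_m$. This proves the claim, and by $(*)$ it holds also in $\sY_A$ for general $A$.

Let $D$ be a small ball of simple $U$'s, over which we number the $K_i$. Set $L_0=\ell_1\oplus\dots\oplus\ell_{m-1}$ and $L_1=L_0\oplus K_m$. By the claim, the equality $W_\C=L_1\oplus\bar L_0$ holds on a dense connected open subset of $D\times\prod_{i<m}\PP(K_i)$. Over this subset $\TB^o_A$ is a disc bundle, by Lemma \ref{linear} (ii). Since the part of $\TB^o_A$ over $D$ is open in $\sY_A$, the disc bundle is dense in it. So this part is connected and has dense image in $D$. The parts lying over two overlapping balls therefore meet, and we are done. \QED

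For large $d$ we project instead onto the space of $V$'s. Let $P_V\subset\wt W$ be the space of real parts of the elements of $\wt\bar V$. It has dimension $2c$ and carries a complex structure. Let $A_V:P_V\to Z$ be the restriction of $A$. If $A_V$ is injective, then $A(\wt\bar V)$ has dimension $c$ and contains no nonzero real vector, and the Riemann relation asks that $\bar U$ contain it.

\begin{prop}\label{dlarge}
If $d\ge c$, then $\TB^o_A$ is nonempty and connected for general $A$.
\end{prop}

\Proof The map $A_V$ is injective on a dense open subset of $\TB$. By $(*)$ it suffices to treat the part of $\TB^o_A$ where this holds. Write $\sT=\sT^\e(W)$. Since $A\mapsto A_V$ is surjective for each $V$, for general $A$ the section $V\mapsto A_V$ is transversal to the rank strata.

If $d>c$, injectivity fails in codimension $2d-2c+1\ge3$. Over the complement, $\TB^o_A$ is a fibre bundle whose fibres are nonempty and connected by Lemma \ref{linear} (i).

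Let $d=c$. By Proposition \ref{d1} we may assume $m\ge3$. Now $\bar U=A(\wt\bar V)$, and its orientation is given by the sign of $\det A_V$. The locus where $A_V$ has corank $\ge2$ has codimension $\geq 4$ in $\sT$. The locus $\Sigma$ of corank one is a smooth hypersurface, across which the sign changes. So it suffices to prove that $\Sigma$ is nonempty and connected. Consider
$$I=\{(\theta,V)\in(Z^\vee\setminus0)\times\sT\mid\theta\circ A\text{ is of type }(1,1)\text{ for }V\}.$$
The condition means $\theta\circ A_V=0$. For fixed $(\theta,V)$ it is linear in $A$, and leaves $A_V:P_V\to\ker\theta$ arbitrary. Hence by $(*)$ the set $I$ is a manifold, the points with $\theta\circ A$ nondegenerate are dense in it, and those where $A_V$ has corank $\ge2$ have codimension $\ge2$. We are reduced to showing that $I$ is nonempty and connected.

For general $A$, the map $\theta\mapsto\theta\circ A$ on $Z^\vee\setminus 0$ is also transversal to the rank strata. Since $2d=m(m-1)>2m-1$, some $\theta\circ A$ with $\theta\neq0$ has a prescribed vector in its kernel. So the forms of corank two give a nonempty smooth hypersurface in $Z^\vee\setminus0$, and those of higher corank have codimension $\geq 6$. Call chambers the components of the nondegenerate locus. Every chamber is adjacent to the hypersurface, and any two chambers are joined by finitely many crossings of it.

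By Proposition \ref{oneform} (d), over each chamber $I$ has one component for each index $q\in\{0,\dots,m\}$ such that $(-1)^q$ is the sign of the Pfaffian. Let $B_0=\theta_0\circ A$ have corank two. Split $W=W'\oplus\ker B_0$, and let $\kappa$ be an area form on the second summand. The nearby forms can be written as $g_\theta^*(B_0+t(\theta)\kappa)$, where $g_\theta\in GL(W)$ is continuous, $g_{\theta_0}=1$, and $t$ changes sign with the Pfaffian.

For each $q\in\{0,\dots,m-1\}$ choose a complex structure of index $q$ on $W'$, and complete it on $\ker B_0$ so as to obtain the orientation $\e$. Transporting it by $g_\theta$, we join the component of index $q$ on one side to the component of index $q+1$ on the other. Thus all the components over two adjacent chambers are joined, and $I$ is connected. \QED

\begin{prop}\label{special}
Assume that the image of $A$ spans $Z$, and that either $2d=m(2m-1)$ or $m=d=2$. Then $A$ is stable, and $\TB^o_A$ is nonempty and connected.
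\end{prop}

\Proof In the first case $A:\wt W\to Z$ is bijective. So $A$ is stable by Remark \ref{conseq}, and every $A_V$ is injective. Since $d>c$, Lemma \ref{linear} (i) applies to every fibre over $\sT^\e(W)$.

Let $m=d=2$. If $(L,N)$ were destabilizing, $A$ would map the hyperplane $\wt L+\wt\bar L$ into $N\oplus\bar N$, which has codimension two. So $A$ is stable.

Let $P$ be the kernel of $A:\wt W\to Z$, a plane in $\R^6$. By the Pl\"ucker relation, $V\mapsto P_V$ is a double covering of the open set of planes on which the wedge product is definite. The planes meeting $P$ nontrivially form a set of dimension $5$ in a Grassmannian of dimension $8$. As before, the part of $\TB^o_A$ where $A_V$ is injective is thus nonempty and connected.

If $P_V\cap P$ is a line, then $A(\wt\bar V)$ is spanned by a nonzero real vector, and no $U$ exists. If $P_V=P$, every $U$ is allowed, and the fibre is connected. This fibre meets the closure of the previous part. Indeed, let $P_{V_t}$ be the graph of $t\chi$, where $\chi$ is an injective map from $P$ to a complement. For $t\ne0$ the plane $A(P_{V_t})$ is independent of $t$, and its complex structure converges as $t\to0$. So we can choose a convergent family $U_t$. \QED

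\section{On the limits and the small deformations of the complete Appell Humbert family}

A diffeomorphism $f$ of $M$ isotopic to the identity has a $\Pi$-equivariant lift
$$g\mapsto g\cdot a(g)\cdot b(g),\qquad a:M\to W,\quad b:M\to Z .$$
Right translations are isotopic to the identity. They replace an invariant structure $\h$ by a conjugate subalgebra, which has the same $L(\h)$ and $N(\h)$. After composing with one of them, we may assume that $a$ and $b$ vanish at the base point. We then call $f$ normalized.

Let $F:M\to M$ be the map induced by $g\mapsto g\cdot a(g)$. For $\alpha\in W_\C^\vee$ and $\theta\in Z_\C^\vee$ we have
$$f^*\alpha=\alpha+d(\alpha\circ a),\qquad f^*\theta=F^*\theta+d(\theta\circ b).$$

The next lemma also follows from Corollary B of \cite{we26a}.

\begin{lem}\label{isotopy}
If $\h,\h'\in\sC(\g)$ are isotopic, then $L(\h)=L(\h')$. If they belong to $\TTB_A$, they have the same $(V,U)$.
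\end{lem}

\Proof Let $f:(M,\h)\to(M,\h')$ be a normalized biholomorphism. For $\alpha\in L(\h')^0$ and $x\in\h$ we have $\alpha(x)+x(\alpha\circ a)=0$. Integrating against the invariant volume form gives $\alpha(x)=0$. By symmetry, $L(\h)=L(\h')$. It follows that $\alpha\circ a$ is holomorphic, hence zero.

On $\TTB_A$ this forces $a=0$. Then $f^*\eta-\eta$ is exact for every $\eta\in\g_\C^\vee$, and the same integration gives $\h=\h'$. \QED

We now consider limits. The use of limits of holomorphic $1$-forms goes back to \cite{cat04} (cf.\ its Theorem 6.17) and to \cite{ro09b}. We need a version for sequences, with no assumption on $A$.

\begin{prop}\label{closed}
Let $J_k\to J$ in $\sC(M)$, where $J_k$ is isotopic to a point of $\TTB_A$ lying over $(V_k,U_k)$. Then a subsequence of $(V_k,U_k)$ converges in $\TB_A$, and $J$ is isotopic to a point of $\TTB_A$ lying over the limit.
\end{prop}

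\Proof We pass to subsequences freely. Let $f_k:(M,J_k)\to(M,\h_k)$ be normalized biholomorphisms, with associated maps $a_k,b_k,F_k$. We may assume that $\bar V_k\to L$ and $\bar U_k\to N$ in the Grassmannians.

The operator $\db_J$ on functions has injective symbol, and its kernel consists of the constants. The resulting elliptic estimates persist for the operators $\db_k$ of $J_k$, for large $k$. So, if the functions $u_k$ vanish at the base point and $\db_ku_k$ is bounded in $C^\infty$, then $u_k$ is bounded in $C^\infty$. Recall also that, on a compact complex manifold, a closed $(1,0)$-form with exact imaginary part is zero, since a primitive of the imaginary part is pluriharmonic.

{\em Step 1: the base.} Let $\alpha\in L^0$ be the limit of $\alpha_k\in\bar V_k^0$. From $\db_k(\alpha_k\circ a_k)=-\alpha_k^{0,1}$ we get $\alpha_k\circ a_k\to u$, where $\alpha+du$ is a closed $(1,0)$-form for $J$. If $\alpha$ is real, this form vanishes, and so $\alpha=0$. Thus $L=\bar V$ is a complex structure, and $a_k$ converges in $C^\infty$. The limit $F$ of $F_k$ is homotopic to the identity, and $\pi=p\circ F$ is holomorphic from $(M,J)$ to the torus defined by $V$.

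{\em Step 2: the fibre.} Let $\theta\in N^0$ be the limit of $\theta_k\in\bar U_k^0$. There is a unique $\psi_k\in W^\vee_\C$, of type $(0,1)$ for $V_k$, such that $\theta_k+\psi_k$ annihilates $\h_k$. With $v_k=\theta_k\circ b_k$ and $\pi_k=p\circ F_k$, we have
$$\db_kv_k+\pi_k^*\psi_k=-(F_k^*\theta_k)^{0,1},$$
and the right hand side is bounded.

Suppose $|\psi_k|\to\infty$. Dividing by $|\psi_k|$, we obtain in the limit $\db v+\pi^*\psi=0$ with $\psi\ne0$. Then $\partial\db v=0$, so $v$ is constant and $\pi^*\psi=0$. This is absurd, since $\pi^*\psi$ is cohomologous to $\psi$. Hence $\psi_k\to\psi$ and $v_k\to v$, and
$$\vartheta=F^*\theta+dv+\pi^*\psi$$
is of type $(1,0)$ for $J$.

Suppose that $\theta$ is real and nonzero. Let $y$ be a regular value of $\pi$, and let $\Phi=\pi^{-1}(y)$, a compact complex manifold. As $F$ has degree one, the map $F:\Phi\to p^{-1}(y)$ has nonzero degree, so it is injective on real cohomology. Hence the closed real form $F^*\theta|_\Phi$ is not exact. But $\vartheta|_\Phi$ is closed with exact imaginary part, so it vanishes, a contradiction.

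Thus $N=\bar U$ is a complex structure, $b_k$ converges in $C^\infty$, and $\h_k$ converges to some $\h\in\TTB_A$.

{\em Step 3: the limit map.} The $f_k$ converge in $C^\infty$ to a holomorphic map $f:(M,J)\to(M,\h)$ of degree one. Its complex Jacobian is not identically zero. If it vanished somewhere, it would have positive winding number along the boundary of a small holomorphic disc. The same would then hold for the Jacobians of the $f_k$, computed in converging local frames, and these have no zeros. So $f$ is a covering of degree one, that is, a biholomorphism. It is isotopic to $f_k$ for large $k$. \QED

For small deformations we use the following known result. It combines Kuranishi's theorem \cite{ku65} with Theorem 2.6 of \cite{ro09a}. The hypothesis of the latter on Dolbeault cohomology holds for our bundles by \cite{cfgu00}, \cite{cofi01}.

\begin{teo}\label{small}
Let $\h$ be an invariant complex structure which makes $M$ a principal holomorphic torus bundle over a torus. If $J_k\to\h$ in $\sC(M)$, then for large $k$ the $J_k$ are isotopic to invariant structures $\h_k$ with $\h_k\to\h$.
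\end{teo}

\begin{prop}\label{local}
Let $\h\in\TTB_A$ lie over $(V,U)\in\TB^o_A$. Then $\FF^o_A$ is a neighbourhood of $[\h]$ if and only if there is no destabilizing pair with $\bar V\subset L$ and $N\subset\bar U$.
\end{prop}

\Proof Given such a pair, choose $v\in L\setminus\bar V$ and $u\in\bar U\setminus N$, and set
$$\h_t=\mathrm{graph}(\phi)\oplus N\oplus\C(u+tv).$$
Then $\h_0=\h$ and $[\h_t,\h_t]\subset A(L,L)\subset N$. For small $t\ne0$ we obtain an invariant complex structure with $L(\h_t)=L$. By Lemma \ref{isotopy} its class is not in $\FF^o_A$.

Conversely, assume that $\FF^o_A$ is not a neighbourhood of $[\h]$. Theorem \ref{small} yields $\h_k\to\h$ with $\dim L(\h_k)=m+j$ and $\dim N(\h_k)=d-j$, for some fixed $j\ge1$. Limits $L',N'$ of these subspaces satisfy $\bar V\subset L'$, $N'\subset\bar U$ and $A(L',L')\subset N'$. Choose $L$ of dimension $m+1$ between $\bar V$ and $L'$, and $N$ of dimension $d-1$ between $N'$ and $\bar U$. \QED

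\begin{teo}\label{criterion}
The family $\FF^o_A$ is always closed, and it is open if and only if $A$ is stable. In this case it is a finite union of connected components of $\Te(M)$, one for each connected component of $\TB^o_A$.
\end{teo}

\Proof The semialgebraic set $\TB^o_A$ has finitely many components. The corresponding subsets of $\Te(M)$ are connected. They are closed by Proposition \ref{closed}, and disjoint by Lemma \ref{isotopy}. If $A$ is stable, their union is open by Proposition \ref{local}.

If $(L,N)$ is destabilizing, Lemma \ref{linear} (i) provides complex structures $\bar V\subset L$ and $\bar U\supset N$ with the orientations $o$. They satisfy the Riemann relation, and by Proposition \ref{local} the family is not open. \QED

\section{On the connected components of the Teichm\"uller space}

We can now put the results of the last two sections together.

\begin{teo}\label{main}
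Let $m\ge2$, $d\ge1$ and $c=m(m-1)/2$.

i) Assume $2d\le m(2m-1)$. Then $\FF^o_A$ is a connected component of $\Te(M)$ for every nondegenerate $A$ whose image spans $Z$ if and only if $d=1$, or $m=2$, or $2d=m(2m-1)$.

ii) A general $A$ is stable. For general $A$, the family $\FF^o_A$ is a connected component if $d\le2$ or $d\ge c$, and it is empty if $m^2+d^2<cd$.

iii) Let $d=1$. Then $\FF^o_A$ is a connected component exactly in the following cases: $r=2$ and $n_0=0$; $r=2$ and some $n_j$ is odd; $r=1$, $m=2$ and $A\wedge A$ is negative for the orientation of $W$.
\end{teo}

\Proof By Theorem \ref{criterion}, the family is a component if and only if $A$ is stable and $\TB^o_A$ is nonempty and connected.

iii) For $r=2$ apply Lemma \ref{stable1} and Proposition \ref{d1}. For $r\le1$, Lemma \ref{stable1} shows that $A$ is stable exactly when $A_1$ is nondegenerate. Then $\TB^o_A$ is the product of $F^\e(A_1)$ with a half plane. Its components correspond to the indices $q\in\{0,\dots,m\}$ of a given parity, and there is only one such index exactly when $m=2$ and $q=1$.

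ii) This follows from iii) and from Propositions \ref{genstable}, \ref{d2} and \ref{dlarge}.

i) Sufficiency follows from iii) and Proposition \ref{special}. It remains to construct, for $m\ge3$ and $4\le2d<m(2m-1)$, an unstable nondegenerate form whose image spans $Z$.

Write $W=\C^{m-1}\times\R^2$, with coordinates $\zeta_1,\dots,\zeta_{m-1},u,v$ and the standard lattice. Let $L\subset W_\C$ be defined by $\zeta_1=\dots=\zeta_{m-1}=0$. Choose two spaces of $2$-forms:
\begin{itemize}
\item $S_1$ is the complex span of some of the forms $\zeta_j\wedge\zeta_k$ and $\zeta_j\wedge(u\pm iv)$, including $\zeta_1\wedge(u+iv)$;
\item $S_2$ is a rational space of real forms in the span of the $\zeta_j\wedge\bar\zeta_k$, which has even dimension $2s\ge2$ and contains $i\sum\zeta_j\wedge\bar\zeta_j$.
\end{itemize}
Let $Z^\vee$ be the space of real points of $S_1\oplus\bar S_1\oplus(S_2)_\C$, and let $A$ be the tautological $Z$-valued form. It is integral for a suitable lattice $\La$, it is nondegenerate, and its image spans $Z$. The dimension of $Z$ can be any even number from $4$ up to
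$$(m-1)(m-2)+4(m-1)+(m-1)^2=m(2m-1)-1 .$$

The forms in $S_1\oplus(S_2)_\C$ vanish on $L$. The annihilator of this space in $Z_\C$ has dimension $d-s$ and contains no nonzero real vector. Enlarging it to dimension $d-1$, we obtain a destabilizing pair. \QED

For elliptic bundles we can also treat the unstable case, where different parts of the family may be joined through complex structures which do not preserve $Z$.

\begin{teo}\label{count}
Let $d=1$. The number of connected components of $\Te(M)$ which meet $\bigcup_o\FF^o_A$ is
\begin{itemize}
\item $2(s+1)$, if $r\le1$ and $A$ has rank $2s$;
\item $4$, if $r=2$ and $A$ is stable;
\item $2$, if $r=2$ and $A$ is unstable and not totally real;
\item $4$ or $6$, if $r=2$ and $A$ is unstable and totally real. The number is $6$ exactly when all the even blocks have dimension divisible by $4$.
\end{itemize}
\end{teo}

\Proof The case $r=0$ is that of tori \cite{cat04}. The stable cases follow from Theorem \ref{criterion} and Propositions \ref{oneform} (d) and \ref{d1}.

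In the remaining cases $R$ is a nonzero rational subspace of even dimension. So $M$ is also a principal torus bundle with $W'=W/R$ in place of $W$, and with the centre $Z'=Z\oplus R$ of $\g$ in place of $Z$. Let $A'$ be the corresponding form.

If $r=1$, then $A'$ is nondegenerate with values in a real line, and is therefore stable. The components of $\TB_{A'}$ are labelled by the index and by the orientation of $Z'$. By Proposition \ref{oneform} (c) we have $\TTB_A\subset\TTB_{A'}$, and $\TTB_A$ meets each of these $2(s+1)$ components.

Let $r=2$. A structure $\h\in\sC(\g)\setminus\TTB_A$ has $N(\h)=0$. So $\h$ is abelian, that is, $[Jx,Jy]=[x,y]$, and it preserves the centre. Thus $\sC(\g)=\TTB_A\cup\TTB_{A'}$. By Proposition \ref{closed} its image in $\Te(M)$ is closed, and by Theorem \ref{small} the image of each of its components is open.

For a destabilizing pair $(L,0)$ and an orientation of $M$, consider the complex structures with this orientation contained in the abelian algebra $L\oplus Z_\C$. By Lemma \ref{linear} (i) they form a connected subset of $\sC(\g)$, which contains points of $\TTB_A$ with either orientation of $W$. Call such a subset a bridge. Every point outside $\TTB_A$ lies on a bridge.

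The structures with a given $L(\h)$ and a given orientation of $M$ form a connected set. Indeed, this set is a bridge if $\dim L(\h)=m+1$, and otherwise a vector bundle over a point or over a half plane. By Lemma \ref{isotopy}, distinct components of $\sC(\g)$ thus have disjoint images in $\Te(M)$. We are left with counting the components of $\sC(\g)$.

If $A$ is not totally real, $\TTB_A$ has four components, and the bridges join them in pairs. There remains one component for each orientation of $M$.

If $A$ is totally real, every $\h$ preserves the centre and induces an orientation $\eta$ of $W/R$, which is locally constant. For each $\eta$ there are four components of $\TTB_A$, by Proposition \ref{d1}. If $\eta$ is induced by a complex structure $J$ on $W/R$ preserving $A$, the bridges join these four in pairs. Otherwise all the structures inducing $\eta$ lie in $\TTB_A$, and the four stay distinct.

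By Lemma \ref{stable1} such a $J$ exists, and can be chosen blockwise. If some even block has dimension $\equiv2 \bmod 4$, changing the sign of $J$ on it reverses $\eta$, and we get $2+2$ components.

Otherwise all the Jordan blocks of $S=A_1^{-1}A_2$ on $W/R$ have even size, and their eigenvalues $\lambda$ are real. Then
$$\sum_{\lambda,k}\ \ker(S-\lambda)^k\cap\mathrm{Im}\,(S-\lambda)^k$$
is Lagrangian for $A_1$. Any $J$ preserving $A$ commutes with $S$, and so preserves this subspace. Its index is therefore half the complex dimension, which determines $\eta$. We get $2+4$ components. \QED

\begin{oss}\label{correction}
For the Iwasawa manifold we find two components for each orientation, in agreement with \cite{ks04}. On the other hand, for $A=(e^1\wedge e^2,\ e^3\wedge e^4)$ on $\R^6$ the space $\TB^o_A$ has two components. It is also disconnected for nondegenerate $A$ with $r=1$ and $m\ge3$. So Lemma 3.2 of \cite{cf06} does not hold as stated. It does hold in the cases needed for Theorem 4.13 of that paper, by Proposition \ref{d1}.
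\end{oss}

We end by showing that the two restrictions in part ii) of Theorem \ref{main}, on the form and on the dimensions, cannot simply be dropped.

\begin{prop}\label{many}
For $d=2$ and $m=4j+1$, $j\ge1$, there is a stable nondegenerate $A$, whose image spans $Z$, such that each $\FF^o_A$ consists of at least $2j+1$ connected components of $\Te(M)$.
\end{prop}

\Proof Let $H=\C^{2j}$, with complex structure $I$ and standard complex symplectic form $\sigma+i\omega$. Then $\sigma=\omega(I\cdot,\cdot)$ and $\omega(I\cdot,I\cdot)=-\omega$. On the real space $W=H\oplus H\oplus\R^2$, with elements $(x,y,z)$, define the four components of $A$ by
$$A_1=\sigma(x,x'),\quad A_2=\det(z,z'),\quad A_3=\sigma(x,y')+\sigma(y,x'),\quad A_4=\omega(y,y').$$
The Pfaffian of $\sum t_iA_i$ is a nonzero multiple of $t_2(t_1^2t_4^2+t_3^4)^j$. The only plane in this surface is $t_2=0$, which is real. For a destabilizing pair, $\PP(N^0)$ would be a non real plane in the surface, by Remark \ref{conseq}. So $A$ is stable.

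Let $\Sigma\subset\TB_A^o$ be the closed set where $\bar U^0$ contains a vector $(1,\tau,0,0)$; here necessarily $\tau\notin\R$. The kernel of $A_1+\tau A_2$ is the complexification of $K=\{x=z=0\}$. By Proposition \ref{oneform} (c), $K$ is a complex subspace at the points of $\Sigma$. Since $\bar U^0$ contains a vector with $t_4\ne0$, the form $\omega$ is of type $(1,1)$ on $K$. Its index splits $\Sigma$ into disjoint closed sets $\Sigma_0,\dots,\Sigma_{2j}$.

{\em Each $\Sigma_q$ is nonempty.} Let $\bar U^0$ be spanned by $(1,\pm i,0,0)$ and $(0,0,1,i)$, and note that
$$A_3+iA_4=i\,\omega(y-iIx,\ y'-iIx')-i\,\omega(x,x').$$
Choose a complex structure $L_1$ on $H$ isotropic for $\sigma$ and $\omega$ (Lemma \ref{stable1}), a structure $L_2\in F(\omega)$ of index $q$, and a complex structure $\ell$ on $\R^2$. Then
$$\bar V=\{x\in L_1,\ y-iIx\in L_2,\ z\in\ell\}$$
is a complex structure satisfying the Riemann relation. The sign and the choice of $\ell$ adjust the two orientations.

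{\em If $q\ne j$, then $\Sigma_q$ is open.} Suppose that $(V_k,U_k)\notin\Sigma$ converge to $(V,U)\in\Sigma_q$. Then $\bar U_k^0$ contains a vector $(1,\tau_k,\delta_k,0)$ with $\tau_k\to\tau$ and $0\ne\delta_k\to0$. Set $T_k(x,y,z)=(x+\delta_ky,z)$ and $B_k=\sigma\oplus\tau_k\det$, with limits $T$ and $B$. For $v,v'\in\bar V_k$ the Riemann relation gives
\begin{equation}\label{second}
B_k(T_kv,T_kv')=\delta_k^2\,\sigma(y,y').
\end{equation}

The form $B$ is nondegenerate and $T(\bar V)$ is Lagrangian. Fix a complement $C$ of $T(\bar V)$, and subspaces $L'_k\subset\bar V_k$ converging to a complement of $\bar V\cap K_\C$ in $\bar V$. Any $v\in\bar V\cap K_\C$ is a limit of vectors $v_k\in\bar V_k$. After a small correction in $L'_k$, we may assume $T_kv_k\in C$. Pairing with $L'_k$ in (\ref{second}) gives $T_kv_k=O(\delta_k^2)$. For two such vectors the left hand side of (\ref{second}) is $O(\delta_k^4)$, so $\sigma$ vanishes on $\bar V\cap K_\C$.

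Thus the complex structure $J$ of $K$ preserves both $\sigma$ and $\omega$, and so commutes with $I$. Since $I$ changes the sign of $\omega(\cdot,J\cdot)$, we get $q=j$.

The $\Sigma_q$ with $q\ne j$, together with the complement of their union, are $2j+1$ nonempty open and closed sets. We conclude by Theorem \ref{criterion}. \QED

\begin{oss}\label{sporadic}
For $(m,d)=(6,12)$ the space $\TB^o_A$ is disconnected for all $A$ in a nonempty open cone, and this cone contains general integral forms.

To see this, fix $(V,U)$ and a basis $e_1,\dots,e_6$ of $\bar V$. We may prescribe freely the map $A:\wt\bar V\to\bar U$, and the twelve matrices $H_k$ which give the $U$-component of $A$ on $\bar V\times V$. Let the former be surjective, with kernel spanned by
$$x_1=e_1\wedge e_2,\qquad x_2=e_1\wedge e_3+e_2\wedge e_4,\qquad x_3=e_1\wedge e_5+e_2\wedge e_6,$$
and let the $H_k$ be the matrix units $E_{ab}$ with $a\le2$.

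The Riemann relation consists of $180$ equations in $180$ unknowns. In its linearization, the variation of $U$ is determined by the variation $T:\bar V\to V$ of $V$, and $T$ must satisfy $\mathrm{tr}(x_iH_kT)=0$, where the $x_i$ are viewed as skew matrices. The six vectors $x_ie_1,x_ie_2$ form a basis. Hence the products $x_iH_k$ span all matrices, and $T=0$.

So $(V,U)$ is an isolated solution which persists for all nearby forms. Its conjugate $(\bar V,\bar U)$ is another solution, with the same orientations because $m$ and $d$ are even.
\end{oss}

\end{document}
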